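\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\bE{\mathbb{E}}
\newcommand\bH{\mathbb{H}}
\newcommand\bL{\mathbb{L}}
\newcommand\fR{\mathbf{R}}
\newcommand\cC{\mathcal{C}}
\newcommand\cD{\mathcal{D}}
\newcommand\cF{\mathcal{F}}
\newcommand\cK{\mathcal{K}}
\newcommand\cO{\mathcal{O}}
\newcommand\cP{\mathcal{P}}
\newcommand\frH{\mathfrak{H}}
\newcommand\loc{\mathrm{loc}}

\begin{document}

\title[Quasi-linear SPDEs in weighted Sobolev spaces]
{A short proof of the regularity theorem for quasi-linear SPDEs in weighted Sobolev spaces}
\author{Claude}
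\date{Autonomous unpublished manuscript}
\subjclass[2020]{60H15, 35R60}
\keywords{Quasi-linear SPDE, weighted Sobolev space, Picard iteration, Ces\`aro mean}

\begin{abstract}
We give a short proof of the theorem of I.~Kim and K.-H.~Kim on existence, uniqueness and regularity for quasi-linear SPDEs of divergence type on $C^1$ domains. The map which freezes the unknown in the coefficients contracts distances to a given H\"older continuous process, in a weighted $L_2$-norm depending on that process. This one inequality gives uniqueness and, after averaging the Picard iterates, a solution on the whole time interval. An example shows that the regularity assertion fails without uniform continuity of the leading coefficients, a condition used in the original proof but missing from the original statement.
\end{abstract}

\maketitle

\section{Introduction}

This article concerns the stochastic partial differential equation (SPDE)
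\begin{align}
du&=\Big[D_i\big(a^{ij}(t,x,u)u_{x^j}+b^i(t,x,u)u+f^i\big)+\bar b^i(t,x,u)u_{x^i}+c(t,x,u)u+f\Big]dt\notag\\
&\quad+(\nu^k(t,x)u+g^k)\,dW^k_t,\qquad t\le\tau,\quad x\in\cO;\qquad u(0,\cdot)=u_0,
\label{main eqn}
\end{align}
with zero boundary values on a bounded $C^1$ domain $\cO\subset\fR^d$. The stopping time $\tau$ is bounded by a constant $T$, the $W^k$ are independent Wiener processes, and repeated indices are summed. The coefficients are measurable in $(\omega,t)$, H\"older continuous in $x$ and Lipschitz continuous in $u$. The main theorem of Kim and Kim \cite[Theorem 2.9]{KK} asserts that \eqref{main eqn} has a unique solution of finite energy, that this solution belongs locally in time to a weighted Sobolev space of order $1+\gamma$, and that the solution and its gradient satisfy weighted H\"older estimates. Our purpose is to give a simpler proof.

Let $Sv$ be the solution of the linear equation obtained from \eqref{main eqn} by putting a given process $v$ into the coefficients and into the noise. By the De Giorgi--Nash theorem, $S$ preserves a bounded convex set $\cK$ of H\"older continuous processes. For each $v\in\cK$, It\^o's formula yields a weighted $L_2$-norm $\|\cdot\|_v$ such that
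\begin{equation}\label{key}
\|Sv'-Sv\|_v\le\tfrac12\|v'-v\|_v\qquad\text{for all }v'.
\end{equation}
Banach's fixed point theorem does not apply, since the norm changes with $v$. But if $v$ is a weak cluster point of the Ces\`aro means of the Picard iterates, then \eqref{key} for this one $v$, summed along the iterates, gives $Sv=v$. The same inequality gives uniqueness. One application of the linear theory then gives the regularity.

We now compare this with earlier arguments. The proof in \cite{KK}, which extends \cite{KK14}, has four stages. A local solution is constructed for a small Lipschitz constant and then rescaled. Uniqueness is proved separately by linearization. The solution is continued by restarting at a maximal stopping time. Finally, the term $\nu^ku$ is treated by an exponential change of the unknown. None of these stages occurs below.

Closest to our argument is the direct approach of Hofmanov\'a and Zhang \cite{HZ} to a related equation on the torus. They too estimate a difference in $L_2$ using a bound on one gradient. They solve regularized nonlinear equations, prove gradient bounds uniform in the regularization, show that the approximations form a Cauchy sequence, pass to the limit in each term, and obtain uniqueness from an $L_1$ argument. Here we solve only linear equations and pass to no limit in the equation. The gradient bound is needed for one process at a time, with no moments and no uniformity. Other treatments of quasi-linear SPDEs use compactness and pseudo-monotonicity \cite{RSZ}, weak existence and the Yamada--Watanabe theorem \cite{BT}, or local existence and exclusion of blow-up \cite{ASV}. They allow gradient noise, which we do not consider, and they do not address the weighted estimates.

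Our devices are known individually. Subtracting a solution of the stochastic heat equation in order to use deterministic estimates is taken from \cite{Kim04b,KK14,DDH}. The random exponential weight is familiar from locally monotone equations \cite{Sch,LR}. The averaging comes from Baillon's nonlinear ergodic theorem \cite{Ba,BB}. What we add is the observation that the averaging tolerates a norm depending on the cluster point, and that \eqref{main eqn} supplies such norms. We quote only facts about function spaces and linear equations, all older than \cite{KK}.

The statement in \cite{KK} needs one correction. Its hypothesis on $a^{ij}$ is an \emph{interior} H\"older condition, whereas its proof uses continuity in $x$ uniformly up to the boundary. We prove existence, uniqueness and the energy estimate under the hypotheses as printed. We prove the remaining assertions under uniform continuity, and show in Remark \ref{example} that they can fail without it.

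Section 2 contains the function spaces and the main result, and Section 3 the linear estimates. The fixed point is found in Section 4, and the proof is completed in Section 5.

Throughout, $\rho(x)=\operatorname{dist}(x,\partial\cO)$, $Q_t=(0,t)\times\cO$, and $\|\cdot\|_q$ is the norm of $L_q(\cO)$. The ball of radius $r$ about $x$ is $B_r(x)$, and $B_r=B_r(0)$. By $C^0=C$ we mean bounded continuous functions with the supremum norm. Constants $N$ may change from line to line.

\section{Main result}

Let $(\Omega,\cF,\{\cF_t\},P)$ satisfy the usual conditions, let the $W^k$ be Wiener processes relative to $\{\cF_t\}$, and let $\cP$ be the predictable $\sigma$-field. We keep the notation of \cite{KK}, but need only the weight parameter $\theta=d$.

Take $\psi\in C^\infty(\cO)$ comparable to $\rho$, with $\psi^{n-1}D^n\psi$ bounded for every $n\ge1$. Take a nonnegative $\zeta\in C_c^\infty(0,\infty)$ which is positive on $[1,e]$. With $H^\gamma_q$ the space of Bessel potentials on $\fR^d$, the space $H^\gamma_{q,d}(\cO)$ is defined by
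$$
\|w\|^q_{H^\gamma_{q,d}(\cO)}=\sum_{n\in\mathbb Z}e^{nd}\big\|\big(\zeta(e^{-n}\psi)w\big)(e^n\,\cdot)\big\|^q_{H^\gamma_q}<\infty,
$$
and likewise for $l_2$-valued functions. Up to equivalent norms,
$$
H^0_{q,d}(\cO)=L_q(\cO),\qquad \psi H^1_{q,d}(\cO)=\mathring W^1_q(\cO),\qquad \psi^{-1}H^{-1}_{q,d}(\cO)=W^{-1}_q(\cO).
$$
The second identity contains Hardy's inequality $\|w/\rho\|_q\le N\|\nabla w\|_q$. For a stopping time $\sigma\le T$ put
\begin{gather*}
\bH^\gamma_{q,d}(\cO,\sigma)=L_q\big(\{0<t\le\sigma\},\cP;H^\gamma_{q,d}(\cO)\big),\qquad \bL_{q,d}=\bH^0_{q,d},\\
U^\gamma_{q,d}(\cO)=\psi^{1-2/q}L_q\big(\Omega,\cF_0;H^{\gamma-2/q}_{q,d}(\cO)\big).
\end{gather*}

\begin{definition}
For $q\ge2$, the space $\frH^{1+\gamma}_{q,d}(\cO,\sigma)$ consists of the processes $u$ which satisfy an equation $du=h\,dt+g^kdW^k_t$ for $t\le\sigma$, in the sense of distributions, and for which the norm
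$$
\|\psi^{-1}u\|_{\bH^{1+\gamma}_{q,d}(\cO,\sigma)}+\|\psi h\|_{\bH^{\gamma-1}_{q,d}(\cO,\sigma)}+\|g\|_{\bH^{\gamma}_{q,d}(\cO,\sigma,l_2)}+\|u(0)\|_{U^{1+\gamma}_{q,d}(\cO)}
$$
is finite. The subscript $\loc$ means that this holds with $\sigma$ replaced by each member of some sequence of stopping times $\sigma_n\uparrow\sigma$.
\end{definition}

For $q\ge2$ and $\gamma\ge0$ these spaces are contained in $\frH^1_{2,d}(\cO,\sigma)$. In the next theorem, (i) and (ii) are from \cite{Kr99,Lo}, and (iii) and (iv) are from \cite{Kr01,Kim04b}.

\begin{theorem}\label{spaces}
(i) For $r,m\in\fR$ we have $\|\psi^{r+1}\nabla w\|_{H^{m-1}_{q,d}(\cO)}\le N\|\psi^rw\|_{H^m_{q,d}(\cO)}$.

(ii) If $0<m-d/q<1$ and $0\le\lambda\le m-d/q$, then
$$
|\psi^{d/q}w|_{C(\cO)}+|\psi^{\lambda+d/q}w|_{C^\lambda(\cO)}\le N\|w\|_{H^m_{q,d}(\cO)}.
$$

(iii) Under an equivalent norm, $\frH^1_{2,d}(\cO,\sigma)$ is a Hilbert space. Its elements are continuous $L_2(\cO)$-valued processes, and $\bE\sup_{t\le\sigma}\|u(t)\|_2^2\le N\|u\|^2_{\frH^1_{2,d}(\cO,\sigma)}$.

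(iv) If $1/q<\beta_1<\beta<1/2$, then
$$
\bE|\psi^{2\beta-1}u|^q_{C^{\beta_1-1/q}([0,\sigma],H^{1+\gamma-2\beta}_{q,d}(\cO))}\le N\|u\|^q_{\frH^{1+\gamma}_{q,d}(\cO,\sigma)}.
$$
\end{theorem}

The H\"older estimates involve two groups of conditions:
\begin{align}
&1/q<\kappa_1<\kappa<1/2,& &1-2\kappa-d/q>0,& &0\le\varepsilon\le1-2\kappa-d/q;\label{exp1}\\
&1/q<\beta_1<\beta<1/2,& &\gamma-2\beta-d/q>0,& &0\le\varepsilon'\le\gamma-2\beta-d/q.\label{exp2}
\end{align}

\begin{corollary}\label{holder}
Let $q>d+2$ and $\gamma<1$. Under \eqref{exp1} and \eqref{exp2}, respectively,
\begin{align}
\bE|\rho^{-\varepsilon}u|^q_{C^{\kappa_1-1/q}([0,\sigma],C^{1-2\kappa-d/q-\varepsilon}(\cO))}&\le N\|u\|^q_{\frH^1_{q,d}(\cO,\sigma)},\label{hol1}\\
\bE|\rho^{\gamma-\varepsilon'}\nabla u|^q_{C^{\beta_1-1/q}([0,\sigma],C^{\gamma-2\beta-d/q-\varepsilon'}(\cO))}&\le N\|u\|^q_{\frH^{1+\gamma}_{q,d}(\cO,\sigma)}.\label{hol2}
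\end{align}
In particular, the right side of \eqref{hol1} bounds $\bE\sup_t|u(t)|^q_{C^\lambda(\cO)}$ for $0<\lambda<1-(d+2)/q$, and bounds $\bE|u|^q_{C^\alpha(Q_\sigma)}$ for some $\alpha=\alpha(d,q)>0$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{spaces}(ii) to $\psi^{2\kappa-1}u$ with $m=1-2\kappa$ and $\lambda=m-d/q-\varepsilon$, to $\psi^{2\beta}\nabla u$ with $m=\gamma-2\beta$ and $\lambda=m-d/q-\varepsilon'$, and to their time increments. By (i) and (iv), this gives both estimates with $\psi$ in place of $\rho$. Any power $\phi$ of $\rho/\psi$ is bounded and satisfies $|\phi(x)-\phi(x')|\le N(|x-x'|/\rho(x))^\lambda$. Hence $|\phi F|_{C^\lambda}\le N(|F|_{C^\lambda}+|\psi^{-\lambda}F|_C)$. Since (ii) controls both terms, we may replace $\psi$ by $\rho$.
\end{proof}

For $0<\lambda<1$ the interior H\"older norm is $|w|^{(0)}_\lambda=|w|_{C(\cO)}+[w]^{(0)}_\lambda$, where
$$
[w]^{(0)}_\lambda=\sup_{x\ne x'}\big(\rho(x)\wedge\rho(x')\big)^\lambda\frac{|w(x)-w(x')|}{|x-x'|^\lambda}.
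$$
Note that $|w|^{(0)}_\lambda\le N(|w|_{C(\cO)}+|\rho\nabla w|_{C(\cO)})$. The following conditions are to hold for all values of the arguments and indices.

\begin{assumption}[Measurability]\label{A1}
Each coefficient is jointly measurable, with respect to $\cP$ in $(\omega,t)$ and the Borel $\sigma$-field in its other variables.
\end{assumption}

\begin{assumption}[Ellipticity and boundedness]\label{A2}
For some $\delta_0,K_1>0$,
$$
\delta_0|\xi|^2\le a^{ij}\xi^i\xi^j\le\delta_0^{-1}|\xi|^2,\qquad |a^{ij}|+|b^i|+|\bar b^i|+|c|+|\nu|_{l_2}\le K_1.
$$
\end{assumption}

\begin{assumption}[Interior continuity in $x$]\label{A3}
We have $p>d+2$ and $(d+2)/p<\gamma_0<1$. As functions of $x$, the coefficients $a^{ij},b^i,\bar b^i,c,\nu$ have seminorms $[\,\cdot\,]^{(0)}_{\gamma_0}$ at most $K_2$.
\end{assumption}

\begin{assumption}[Lipschitz continuity in $u$]\label{A4}
As functions of $u$, the coefficients $a^{ij}$, $\psi b^i$, $\psi\bar b^i$, $\psi^2c$ have Lipschitz constants at most $K_3$.
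\end{assumption}

These are the hypotheses of \cite{KK}, except that one more derivative of $\nu$ is required there. We measure the data by
$$
\cD^\gamma_q(\sigma)=\sum_i\|f^i\|_{\bH^\gamma_{q,d}(\cO,\sigma)}+\|\psi f\|_{\bH^{\gamma-1}_{q,d}(\cO,\sigma)}+\|g\|_{\bH^\gamma_{q,d}(\cO,\sigma,l_2)}+\|u_0\|_{U^{1+\gamma}_{q,d}(\cO)}.
$$

\begin{theorem}\label{main thm}
Let Assumptions \ref{A1}--\ref{A4} hold, let $\tau\le T$ be a stopping time, and let $\cD^{\gamma_0}_p(\tau)<\infty$.

(i) Equation \eqref{main eqn} has exactly one solution $u\in\frH^1_{2,d}(\cO,\tau)$, and
\begin{equation}\label{energy}
\|u\|_{\frH^1_{2,d}(\cO,\tau)}\le N(d,\delta_0,K_1,T,\cO)\,\cD^0_2(\tau).
\end{equation}

(ii) Suppose also that
\begin{equation}\label{U}
a^{ij}\text{ is uniformly continuous in }x\in\cO,\text{ uniformly in }(\omega,t,u).\tag{U}
\end{equation}
Then $u\in\frH^{1+\gamma}_{p,d,\loc}(\cO,\tau)$ for every $\gamma<\gamma_0$. If moreover \eqref{exp1} and \eqref{exp2} hold with $q=p$, then almost surely
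\begin{equation}\label{holder main}
\begin{split}
&|\rho^{-\varepsilon}u|_{C^{\kappa_1-1/p}([0,\tau],C^{1-2\kappa-d/p-\varepsilon}(\cO))}\\
&\qquad+|\rho^{\gamma-\varepsilon'}\nabla u|_{C^{\beta_1-1/p}([0,\tau],C^{\gamma-2\beta-d/p-\varepsilon'}(\cO))}<\infty.
\end{split}
\end{equation}
\end{theorem}

\begin{remark}\label{example}
Condition \eqref{U} is not listed in \cite[Theorem 2.9]{KK}. However, the proof of \cite[Lemma 4.1]{KK} uses the stronger inequality $|a^{ij}(t,x,u)-a^{ij}(t,x',u)|\le K_2|x-x'|^{\gamma_0}$. Without \eqref{U}, part (ii) is false even for linear deterministic equations, as one sees by placing the singularity of Meyers' operator \cite{Me} on the boundary.

Let $d=2$, and let $\cO$ be smooth with $\cO\cap B_1=B_1\cap\{x^2>0\}$. Put
$$
a^{ij}(x)=\tfrac14\delta^{ij}+\tfrac34\,x^ix^j/|x|^2,
$$
and let the other coefficients vanish. Since $|\nabla a^{ij}|\le N/|x|\le N/\rho$, Assumptions \ref{A1}--\ref{A4} hold for any admissible $p,\gamma_0$. In polar coordinates the operator is $\partial_r^2+r^{-1}\partial_r+\frac14r^{-2}\partial_\varphi^2$, and it annihilates $h=r^{1/2}\sin\varphi$. Take $\chi\in C_c^\infty(B_1)$ equal to $1$ near $0$. Then $u=t\chi h\in\frH^1_{2,d}(\cO,T)$ solves \eqref{main eqn} with $u_0=f^i=g=0$ and a bounded $f$, so the data are admissible. Near the origin $u/\rho=tr^{-1/2}$, which is not in $L_p$ because $p>4$. Thus $u\notin\frH^1_{p,d,\loc}(\cO,T)$. For $p>8$ one may take $\varepsilon>1/2$, and then \eqref{holder main} fails as well, on every interval $[0,t]$ with $t>0$.
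\end{remark}

\section{Auxiliary results on linear equations}

We first consider operators
$$
Lu=D_i(a^{ij}u_{x^j}+b^iu)+\bar b^iu_{x^i}+cu
$$
whose coefficients do not depend on $u$ and satisfy Assumptions \ref{A1} and \ref{A2}. Case (a) of the next theorem is the classical variational theory \cite{KR}. Case (b) is proved in \cite{Kim04a} for $\gamma=0$ and in \cite[Theorem 3.13]{KK14} in general.

\begin{theorem}\label{linear}
Let $\sigma\le T$ be a stopping time. Assume one of the following.

(a) $q=2$ and $\gamma=0$.

(b) $q\ge2$, $0\le\gamma<1$, and, uniformly on $\{0<t\le\sigma\}$, the $a^{ij}$ are uniformly continuous in $x$. If $\gamma>0$, then for some $\gamma'\in(\gamma,1)$ the norms $|\cdot|^{(0)}_{\gamma'}$ of $a^{ij}$, $\psi b^i$, $\psi\bar b^i$, $\psi^2c$, $\psi\nu$ are also bounded on this set.

If $\cD^\gamma_q(\sigma)<\infty$, then the equation
$$
du=(Lu+D_if^i+f)\,dt+(\nu^ku+g^k)\,dW^k_t,\qquad u(0)=u_0,
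$$
has a unique solution in $\frH^{1+\gamma}_{q,d}(\cO,\sigma)$, and its norm is at most $N\cD^\gamma_q(\sigma)$. The constant depends only on $d,\delta_0,K_1,T,\cO$ and, in case (b), on the exponents, bounds and modulus of continuity named there.
\end{theorem}

By uniqueness in (a), the solutions in (a) and (b) coincide. We use this without further comment.

The next two statements concern the deterministic equation
\begin{equation}\label{det}
y_t=Ly+D_iF^i+F^0,\qquad F=(F^0,\dots,F^d).
\end{equation}
Weak solutions are understood to have $y,\nabla y\in L_2$. The first statement is the De Giorgi--Nash theorem \cite[Chapter III, Theorems 7.1 and 10.1]{LSU}.

\begin{theorem}\label{DGN}
Let $p>d+2$. There are $\alpha\in(0,1)$ and $N$, depending only on $d,p,\delta_0,K_1,T,\cO$, such that the weak solution of \eqref{det} in $Q_T$ with zero initial and boundary values satisfies $|y|_{C^\alpha(Q_T)}\le N\|F\|_{L_p(Q_T)}$.
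\end{theorem}

The second is the standard interior $L_q$ estimate, whose derivation we recall for completeness. Put $\cC_r=(-r^2,0)\times B_r$.

\begin{lemma}\label{interior}
Let $0<\lambda<1-(d+2)/q$, and let $y$ be a weak solution of \eqref{det} in $\cC_2$. If the $a^{ij}$ have a modulus of continuity in $x$ independent of $t$, then
$$
\|\nabla y\|_{L_q(\cC_1)}+\sup_{-1<t<0}|y(t)|_{C^\lambda(B_1)}\le NA,\qquad A:=\big\||y|+|F|\big\|_{L_q(\cC_2)},
$$
where $N$ depends only on $d,q,\lambda,\delta_0,K_1$ and that modulus.
\end{lemma}

\begin{proof}
Suppose that $\|\nabla y\|_{L_m(\cC_R)}\le NA$ for some $m\in[2,q]$ and $R\in(1,2)$. For $m=2$ this is Caccioppoli's inequality. Let $\chi$ be a smooth cutoff which equals $1$ on $\cC_{R'}$, where $1<R'<R$, and vanishes outside $\cC_R$ for $t<0$. Then
$$
(\chi y)_t=L(\chi y)+D_i(\chi F^i-a^{ij}\chi_{x^j}y)+H,\qquad \|H\|_{L_m(\cC_2)}\le NA.
$$
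Solve $h_t=\Delta h+H$ in $\cC_2$ with zero initial and boundary values. The $W^{1,2}_m$ estimate and the parabolic Sobolev inequality \cite{LSU} bound $h$ and $\nabla h$ in $L_{m'}$ by $NA$, provided $m\le m'\le q$ and $1/m-1/m'<1/(d+2)$. Thus $\chi y-h$ solves \eqref{det} with free terms in $L_{m'}$, and Theorem \ref{linear}(b) on $B_2$ gives $\|\nabla y\|_{L_{m'}(\cC_{R'})}\le NA$. After finitely many steps we reach $m=q$. Then apply Theorem \ref{linear}(b) and Corollary \ref{holder} to $\chi y$ itself.
\end{proof}

From now on the hypotheses of Theorem \ref{main thm}(i) are in force. Extend $f^i,f,g$ by zero for $t>\tau$, and abbreviate $\frH=\frH^1_{2,d}(\cO,T)$ and $\bL_q=\bL_{q,d}(\cO,T)$. Constants may now depend on the data. For $v\in\bL_2$ let $L_v$ be the operator whose coefficients are those of \eqref{main eqn} evaluated at $(t,x,v(t,x))$. Theorem \ref{linear}(a) defines $Sv\in\frH$ as the solution $u$ of
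\begin{equation}\label{frozen}
du=(L_vu+D_if^i+f)\,dt+(\nu^kv+g^k)\,dW^k_t,\qquad u(0)=u_0,
\end{equation}
and gives
\begin{equation}\label{S bound}
\|Sv\|_{\frH}\le N(1+\|v\|_{\bL_2}).
\end{equation}
We split $Sv=z+\bar z+y$, where $z,\bar z\in\frH$ solve
\begin{align*}
dz&=(\Delta z+D_if^i+f)\,dt+g^kdW^k_t,& z(0)&=u_0,\\
d\bar z&=\Delta\bar z\,dt+\nu^kv\,dW^k_t,& \bar z(0)&=0.
\end{align*}
Then $y_t=L_vy+(L_v-\Delta)(z+\bar z)$. So, for almost every $\omega$, the function $y$ solves \eqref{det} with zero initial and boundary values, with $L=L_v$, and with
\begin{equation}\label{F}
|F|\le N\big(|z|+|\nabla z|+|\bar z|+|\nabla\bar z|\big).
\end{equation}

\begin{lemma}\label{S holder}
There are $\alpha\in(0,\gamma_0)$ and $N$ such that, for all $v\in\bL_p$ and $t\in(0,T]$,
$$
\bE|Sv|^p_{C^\alpha(Q_t)}\le N\big(1+\bE\|v\|^p_{L_p(Q_t)}\big).
$$
\end{lemma}

\begin{proof}
Replacing $v$ by $v1_{(0,t]}$ does not change $Sv$ before time $t$, so we may take $t=T$. By Theorem \ref{linear}(b), the norms of $z$ and $\bar z$ in $\frH^1_{p,d}(\cO,T)$ are at most $N(1+\|v\|_{\bL_p})$. Now apply Corollary \ref{holder} to $z$ and $\bar z$, and Theorem \ref{DGN} with \eqref{F} to $y$.
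\end{proof}

For the rest of the article fix this $\alpha$, a number $s\in(\gamma_0,1)$ with $s\ge1-\alpha$, and
$$
q=\frac{d+2}{1-s},\qquad\text{so that}\quad \gamma_0<s=1-\frac{d+2}q.
$$

\begin{lemma}\label{S gradient}
Let $v\in\bL_p$ belong to $C^\alpha(Q_T)$ almost surely, and let $u=Sv$. Then, almost surely,
$$
\rho^s\big(|\nabla u|+|u|/\rho\big)\in L_q(Q_T),\qquad \sup_{t\le T}|u(t)|^{(0)}_{\gamma_0}<\infty.
$$
\end{lemma}

\begin{proof}
Here $N$ may depend on $\omega$. The functions $u$ and $y$ lie in $C^\alpha(Q_T)$ and vanish on $\partial\cO$, so $\rho^{s-1}(|u|+|y|)$ is bounded. It remains to check that each of $w=z,\bar z,y$ satisfies
\begin{equation}\label{each}
\rho^s(|w|+|\nabla w|)\in L_q(Q_T),\qquad\sup_t|w(t)|^{(0)}_{\gamma_0}<\infty.
\end{equation}

By Theorem \ref{linear}(b), $z\in\frH^{1+\gamma_0}_{p,d}(\cO,T)$. Since $\gamma_0>(d+2)/p$, Corollary \ref{holder} shows that $z$ and $\rho^{\gamma_0}\nabla z$ are bounded. This gives \eqref{each} for $z$.

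Let $\sigma_n=\inf\{t:\sup_x|v(t,x)|>n\}\wedge T$. By Theorem \ref{linear}(b), $\bar z\in\frH^1_{q,d}(\cO,\sigma_n)$. Almost surely $\sigma_n=T$ for large $n$, so this and Corollary \ref{holder} give \eqref{each} for $\bar z$.

By \eqref{F} we now have $\Phi:=\rho^{s-1}|y|+\rho^s|F|\in L_q(Q_T)$. For $t<0$ put $y=F=0$ and $L_v=\Delta$. Let $t_0\le T$, $x_0\in\cO$ and $r=\rho(x_0)/4$. For $x,x'\in B_{2r}(x_0)$, Assumptions \ref{A3} and \ref{A4} give
$$
|a^{ij}(t,x,v(t,x))-a^{ij}(t,x',v(t,x'))|\le N(|x-x'|/r)^\alpha.
$$
Hence Lemma \ref{interior} applies to $y(t_0+r^2t,x_0+rx)$ with a constant independent of $(t_0,x_0)$. As $\rho$ is comparable to $r$ on $B_{2r}(x_0)$, it yields
$$
\|\rho^s\nabla y\|_{L_q((t_0,x_0)+\cC_r)}+r^{\gamma_0}[y(t_0)]_{C^{\gamma_0}(B_r(x_0))}\le N\|\Phi\|_{L_q((t_0,x_0)+\cC_{2r})}.
$$
Since $y$ is bounded, the estimate of the second term gives $\sup_t|y(t)|^{(0)}_{\gamma_0}<\infty$. For the first term, take a Whitney covering of $Q_T$ by such cylinders, with bounded overlap of the doubled cylinders, and sum the $q$th powers. This gives \eqref{each} for $y$.
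\end{proof}

\section{Global solution}

A fixed point of $S$ solves \eqref{main eqn} on $[0,T]$. By Lemma \ref{S holder} there is an $N_0$ such that, for $v\in\bL_p$,
$$
\bE|Sv|^p_{C^\alpha(Q_t)}\le N_0+N_0\int_0^t\bE|v|^p_{C^\alpha(Q_r)}\,dr.
$$
Therefore the condition
\begin{equation}\label{K}
\bE|v|^p_{C^\alpha(Q_t)}\le N_0e^{N_0t}\qquad\text{for all }t\in(0,T]
\end{equation}
passes from $v$ to $Sv$. By \eqref{S bound} it also implies $\|Sv\|_\frH\le R$, with $R$ independent of $v$. Thus $S$ maps the set
$$
\cK=\{v\in\frH:\ \|v\|_\frH\le R\text{ and \eqref{K} holds}\}
$$
into itself. This set is bounded and convex, and it contains $0$. It is closed by Fatou's lemma, since H\"older norms are lower semicontinuous under convergence in $L_2(Q_T)$.

\begin{lemma}\label{contraction}
For each $v\in\cK$ there is a weight $m_v$, positive almost everywhere on $\Omega\times Q_T$, such that $\|w\|_v^2:=\bE\int_{Q_T}w^2m_v\,dx\,dt$ satisfies
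$$
\|w\|_v\le N\|w\|_\frH\quad(w\in\frH),\qquad \|Sv'-Sv\|_v\le\tfrac12\|v'-v\|_v\quad(v'\in\bL_2).
$$
\end{lemma}

\begin{proof}
Put $u=Sv$ and
$$
G=1+|\nabla u|+|u|/\rho,\qquad \Lambda_t=1+\|\rho^sG(t)\|_q^q.
$$
By Lemma \ref{S gradient}, $\int_0^T\Lambda_t\,dt<\infty$ almost surely.

\medskip
{\bf Step 1.} Let $\eta=v'-v$ and $w=Sv'-u$. Then
$$
dw=\big(L_{v'}w+(L_{v'}-L_v)u\big)dt+\nu^k\eta\,dW^k_t,\qquad w(0)=0.
$$
Assumption \ref{A4} and Hardy's inequality give
$$
\big|\langle(L_{v'}-L_v)u,w\rangle\big|\le N\int_\cO|\eta|\Big(|\nabla u|+\frac{|u|}\rho\Big)\Big(|\nabla w|+\frac{|w|}\rho\Big)dx\le N\|\eta G\|_2\|\nabla w\|_2.
$$
The four products in the integral correspond to $a^{ij}$, $b^i$, $\bar b^i$ and $c$. Also $|\nu\eta|_{l_2}\le K_1|\eta|G$. By It\^o's formula for $\|w\|_2^2$ (see \cite{KR}), ellipticity and Young's inequality,
\begin{equation}\label{ito}
d\|w\|_2^2\le\big(-\delta_0\|\nabla w\|_2^2+N_1\|w\|_2^2+N_1\|\eta G\|_2^2\big)dt+dM_t,
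\end{equation}
with $N_1$ independent of $v'$. Here $dM_t=2(w,\nu^k\eta)\,dW^k_t$, and $\bE\langle M\rangle_T^{1/2}\le N\|w\|_\frH\|\eta\|_{\bL_2}<\infty$.

\medskip
{\bf Step 2.} For any $\phi\in\mathring W^1_2(\cO)$ write $|\phi|G=(\rho^sG)(|\phi|/\rho)^s|\phi|^{1-s}$. With $\ell=2(d+2)/d$ we have $1/q+s/2+(1-s)/\ell=1/2$, and the Gagliardo--Nirenberg inequality reads $\|\phi\|_\ell\le N\|\phi\|_2^{2/(d+2)}\|\nabla\phi\|_2^{d/(d+2)}$. Hence, by the inequalities of H\"older and Hardy,
$$
\|\phi G\|_2\le\|\rho^sG\|_q\,\|\phi/\rho\|_2^s\,\|\phi\|_\ell^{1-s}\le N\|\rho^sG\|_q\,\|\phi\|_2^{2/q}\,\|\nabla\phi\|_2^{1-2/q}.
$$
By Young's inequality there is a constant $N_2$ such that
\begin{equation}\label{form}
N_1\|\phi\|_2^2+4N_1\|\phi G\|_2^2\le\delta_0\|\nabla\phi\|_2^2+N_2\Lambda_t\|\phi\|_2^2.
\end{equation}

\medskip
{\bf Step 3.} Put $\mu_t=\exp(-N_2\int_0^t\Lambda_r\,dr)$ and $m_v=\mu G^2$. Since $\int_0^TN_2\Lambda_t\mu_t\,dt\le1$, the first assertion follows from \eqref{form} and Theorem \ref{spaces}(iii). Combining \eqref{ito} with \eqref{form} for $\phi=w(t)$, we get
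$$
d\big(\mu_t\|w\|_2^2\big)\le N_1\mu_t\big(\|\eta G\|_2^2-4\|wG\|_2^2\big)dt+\mu_t\,dM_t.
$$
We may assume $\|\eta\|_v<\infty$. Integrating and taking expectations gives $4\|w\|_v^2\le\|\eta\|_v^2$.
\end{proof}

\begin{lemma}\label{fixed}
The map $S$ has a fixed point in $\cK$.
\end{lemma}

\begin{proof}
Let $v_0=0$ and $v_{j+1}=Sv_j$. The means $\bar v_n=\frac1n\sum_{j<n}v_j$ lie in $\cK$, so a subsequence converges weakly in $\frH$ to some $v\in\cK$. Let $(\cdot,\cdot)_v$ be the inner product of $\|\cdot\|_v$, and put $e=Sv-v$. By Lemma \ref{contraction},
$$
\|v_{j+1}-Sv\|_v^2\le\|v_j-v\|_v^2=\|v_j-Sv\|_v^2+2(v_j-v,e)_v-\|e\|_v^2.
$$
Summing over $j<n$ and dividing by $n$, we obtain
$$
\|e\|_v^2\le\frac1n\|Sv\|_v^2+2(\bar v_n-v,e)_v.
$$
The functional $(\cdot,e)_v$ is continuous on $\frH$, so the right side tends to zero along the subsequence. Hence $e=0$.
\end{proof}

\section{Proof of Theorem \ref{main thm}}

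{\bf Step 1} (Existence). Let $u\in\cK$ be the fixed point from Lemma \ref{fixed}. By \eqref{frozen} it solves \eqref{main eqn}. Theorem \ref{linear}(a), with $L=L_u$ and $\sigma=\tau$, gives \eqref{energy}.

\medskip
{\bf Step 2} (Uniqueness). Let $\tilde u\in\frH^1_{2,d}(\cO,\tau)$ be any solution. Define $v'=\tilde u$ for $t\le\tau$ and $v'=u$ for $t>\tau$. Uniqueness for the linear equation gives $Sv'=\tilde u$ for $t\le\tau$. Thus $|v'-u|\le|Sv'-Su|$ almost everywhere, and Lemma \ref{contraction} yields
$$
\|v'-u\|_u\le\|Sv'-Su\|_u\le\tfrac12\|v'-u\|_u.
$$
The middle term is finite because $Sv'-Su\in\frH$. Hence $v'=u$, which proves (i).

\medskip
{\bf Step 3} (Regularity). Assume \eqref{U}. The process
$$
X_t=|u(t)|_{C^\alpha(\cO)}+|u(t)|^{(0)}_{\gamma_0}
$$
is a supremum of countably many continuous adapted processes. So $\tau_n=\inf\{t:X_t>n\}\wedge\tau$ is a stopping time, and $X_t\le n$ for $0<t\le\tau_n$. Since $u=Su\in\cK$, Lemma \ref{S gradient} shows that $\sup_tX_t<\infty$ almost surely. Consequently, almost surely $\tau_n=\tau$ for all large $n$.

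On $\{0<t\le\tau_n\}$, the leading coefficients of $L_u$ have a common modulus of continuity in $x$, by \eqref{U} and Assumption \ref{A4}. If $B$ is one of $a^{ij}$, $\psi b^i$, $\psi\bar b^i$, $\psi^2c$, $\psi\nu$, then Assumptions \ref{A2}--\ref{A4} give, on the same set,
$$
|B(t,\cdot,u(t,\cdot))|^{(0)}_{\gamma_0}\le N+K_3|u(t)|^{(0)}_{\gamma_0}\le N+K_3n.
$$
Theorem \ref{linear}(b), with exponent $p$ and $\gamma'=\gamma_0$, now shows that $u\in\frH^{1+\gamma}_{p,d}(\cO,\tau_n)$ for all $n$ and all $\gamma\in[0,\gamma_0)$, and hence for all $\gamma<\gamma_0$. Corollary \ref{holder} gives \eqref{holder main} with $\tau_n$ in place of $\tau$. Since almost surely $\tau_n=\tau$ for large $n$, this proves (ii). \qed

\begin{remark}
Once $u$ is known to exist, Lemma \ref{contraction} gives $\|S^nv-u\|_u\le2^{-n}\|v-u\|_u$ for every $v\in\frH$. So the Picard iterates themselves converge to $u$, almost everywhere on $\Omega\times Q_T$.
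\end{remark}

\end{document}
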